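\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cN}{\mathcal N}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\cof}{\operatorname{cofib}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PT}{\operatorname{PT}}

\begin{document}

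\title{Fixed point sets of large torus actions on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fixed point sets of effective smooth actions of tori of large rank on homotopy spheres. For $k\geq5$ and $r\geq k+4$, a closed smooth $k$-manifold is the fixed point set of such an action of $T^r$ if and only if it is a homology sphere that bounds a parallelizable manifold. For even $k$, it is the fixed point set of such an action on a standard sphere if and only if it bounds a contractible manifold. The bound $k+4$ can be replaced by a sublinear function of $k$.

We prove these results by showing that, for $r\geq3$, the Pontryagin--Thom invariant of the fixed point set lies in the image of the $\lceil r/2\rceil$-fold circle transfer, and then applying vanishing theorems for the Adams and Adams--Novikov spectral sequences.
\end{abstract}

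\maketitle
\tableofcontents

\section{Introduction}

We study the fixed point sets of smooth actions of the torus $T^r=(S^1)^r$ on spheres. A \emph{homology sphere} is a closed smooth manifold with the integral homology of a sphere. By Smith theory, a nonempty fixed point set of a smooth torus action on a homology sphere is again a homology sphere. The converse question is the following.

\begin{problem}
Which homology spheres are diffeomorphic to the fixed point set of an effective smooth action of $T^r$ on a sphere?
\end{problem}

Converses to Smith theory have a long history, surveyed by Pawa{\l}owski \cite{Paw}. On disks, Jones \cite{Jones} proved a converse for cyclic groups, and Oliver \cite{Oliver} classified the fixed point sets of finite groups not of prime power order. On spheres, the smooth structure of the fixed point set becomes an issue. Exotic spheres do occur as fixed point sets; see Bredon \cite{BreExotic} and Brieskorn \cite{Brieskorn}. For circle actions, Schultz \cite{Schultz} studied the Pontryagin--Thom invariant of the fixed point set, and the idea that it is constrained by the circle transfer is his. Masuda--Schultz \cite{MS} studied Rochlin-type invariants of the fixed point sets of semifree actions. For tori of higher rank, we know of no earlier classification, and of no earlier restriction on the fixed point set beyond those obtained from a circle subgroup.

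Our first main result solves the problem on homotopy spheres once the rank is large compared with the dimension of the fixed point set. No condition is placed on the dimension of the ambient sphere, on the weights, or on the isotropy groups.

\begin{thmx}\label{thm:A}
There is a function $\rho$ satisfying
\[
\rho(k)\leq k+4,\qquad \lim_{k\to\infty}\frac{\rho(k)}k=0,
\]
with the following property. Let $F$ be a closed smooth manifold of dimension $k\geq5$, and let $r\geq\rho(k)$. The following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $F$ is the fixed point set of an effective smooth $T^r$-action on a homotopy sphere.
\item $F$ is the fixed point set of an effective smooth $T^r$-action on a homology sphere.
\item $F$ is a homology sphere that bounds a parallelizable manifold.
\end{enumerate}
\end{thmx}

One may also require the ambient sphere to be standard. Write $\Theta_k$ for the group of homotopy $k$-spheres and $bP_{k+1}$ for the subgroup of those that bound parallelizable manifolds. For an oriented homology sphere $F$ of dimension $k\geq5$, Kervaire \cite[Theorem 3]{Kervaire} proved that there is a unique $\Sigma_F\in\Theta_k$ such that $F\#(-\Sigma_F)$ bounds a contractible manifold.

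\begin{thmx}\label{thm:B}
Let $F$ be a homology sphere of dimension $k\geq5$, and let $r\geq\rho(k)$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Suppose that $k$ is even. Then $F$ is the fixed point set of an effective smooth $T^r$-action on a standard sphere if and only if $F$ bounds a contractible manifold.
\item Suppose that $k$ is odd. For $F$ to be such a fixed point set, it is necessary that $\Sigma_F\in bP_{k+1}$, and it is sufficient that $\Sigma_F$ be an element of odd order in $bP_{k+1}$.
\end{enumerate}
\end{thmx}

\begin{rmk}
Two parts of the problem are not settled here. For $r<\rho(k)$ we obtain a necessary condition, Theorem~\ref{thm:C}, but no classification. For odd $k$ and a standard ambient sphere, we do not decide which elements of even order in $bP_{k+1}$ occur.
\end{rmk}

\subsection{From transformation groups to stable homotopy theory}

A homology $k$-sphere $F$ is stably parallelizable, and its framed bordism class is well defined modulo the image of $J$. We denote this invariant by
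\[
\PT(F)\in\coker J_k=\pi_kS^0/\im J.
\]
It vanishes exactly when $F$ bounds a parallelizable manifold. Let
\[
t\colon\Sigma\CP^\infty_+\longrightarrow S^0,\qquad
t_s=t^{\wedge s}\colon(\Sigma\CP^\infty_+)^{\wedge s}\longrightarrow S^0
\]
be the circle transfer and its $s$-fold smash power. The obstruction behind Theorems~\ref{thm:A} and~\ref{thm:B} is the following.

\begin{thmx}\label{thm:C}
Let $r\geq3$ and $s=\lceil r/2\rceil$. Suppose that $T^r$ acts smoothly and effectively on a homology sphere, with fixed point set $F$ of dimension $k\geq1$. Then $\PT(F)$ is represented by an element in the image of
\[
(t_s)_*\colon\pi_k\bigl((\Sigma\CP^\infty_+)^{\wedge s}\bigr)\longrightarrow\pi_kS^0 .
\]
In particular, it has a representative whose Adams filtration and Adams--Novikov filtration are at least $s$ at every prime.
\end{thmx}

For classes of low filtration, the resulting bound on the rank does not depend on $k$.

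\begin{corx}\label{cor:D}
Let $F$ be a homology sphere. Suppose that either
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item for some odd prime $p$, the $p$-component of $\PT(F)$ is detected by a nonzero class on the Adams--Novikov $2$-line, or
\item the $2$-component of $\PT(F)$ is Mahowald's class $\eta_j$, for some $j\geq4$.
\end{enumerate}
Then $F$ is not the fixed point set of an effective smooth $T^r$-action on a homology sphere for any $r\geq5$.
\end{corx}

Part (i) applies, for example, to the exotic spheres given by the $\beta$-family at the primes $p\geq5$ \cite{Smith,MRW}.

\subsection{The method}

We prove Theorem~\ref{thm:C} one prime at a time, in three steps.
\begin{enumerate}[leftmargin=*]
\item \textbf{Splitting the weights.} The weights of the normal representation form a real configuration of rank $r$. Hansen's generalization of the Sylvester--Gallai theorem supplies $s$ independent directions whose span contains no further direction. Passing to the fixed point set of a suitable subgroup, we obtain a cube of $\Z_{(p)}$-homology spheres $M_I$, indexed by $I\subseteq\{1,\dots,s\}$, with $M_\varnothing=F$.
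\item \textbf{Comparing trivializations.} For nonempty $I$, the normal bundle of $F$ in $M_I$ has a canonical fiber homotopy trivialization. Its class in $G/O$ is the negative of the normal invariant of $F$, whatever $I$ is. Inclusion--exclusion therefore recovers the normal invariant from the failure of these trivializations to be multiplicative.
\item \textbf{Taking a trace.} That failure is an automorphism of a cube of representation spheres, and the inclusion--exclusion sum is its trace on the total cofiber. The total cofiber is $p$-locally free over a torus of rank $s$, so the trace is an $s$-fold transfer.
\end{enumerate}
The relation between equivariant self-maps of spheres and transfers goes back to Becker--Schultz \cite{BS}, and the filtration estimate for iterated transfers goes back to Knapp \cite{Knapp}. Passing to a fixed point set on which the isotropy representation splits is also a key step in the work of Kennard--Wiemeler--Wilking on positive curvature \cite{KWW}. The constructions used for the converse are classical.

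\subsection{Organization}
\begin{itemize}[leftmargin=*]
\item Section~\ref{sec:normal} sets up normal invariants of $\Z_{(p)}$-homology spheres. Section~\ref{sec:split} reduces to actions with independent weights.
\item Section~\ref{sec:trace} proves the trace formula. Section~\ref{sec:filtration} deduces Theorem~\ref{thm:C} and Corollary~\ref{cor:D}, and defines $\rho$.
\item Section~\ref{sec:construction} constructs the actions and proves Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{itemize}

\section{Normal invariants of homology spheres}\label{sec:normal}

In this section we express $\PT(F)$ in terms of the normal bundle of $F$ in a larger homology sphere.

Let $F$ be an oriented homology sphere of dimension $k\geq1$. It is stably parallelizable \cite{KM,Kervaire}. A stable framing gives a class $y\in\pi_kS^0$. Changing the framing changes $y$ by an element of $\im J$, and every element of $\im J$ arises from a change supported in a disk. Thus $\PT(F)=y+\im J$ is zero if and only if $F$ bounds a stably parallelizable manifold. A connected stably parallelizable manifold with nonempty boundary is parallelizable, so this is equivalent to bounding a parallelizable manifold. The invariant is additive under connected sum.

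\subsection{Conventions}

Fix a prime $p$. In Sections~\ref{sec:normal}--\ref{sec:trace} all spectra are $p$-local, $\Sp$ is their $\infty$-category, and $\bS$ is the $p$-local sphere. We omit $\Sigma^\infty$ from the notation. A \emph{family over} a space $Y$ is an object of $\Fun(Y,\Sp)$. A vector bundle $\xi$ over $Y$ gives a family of spheres $S^\xi$, with Thom spectrum $Y^\xi$.

A \emph{trivialization} of an oriented bundle $\xi$ of rank $d$ is an equivalence $\tau\colon S^\xi\to S^d$ to the constant family that has degree one on each fiber. Let
\[
\cN=\operatorname{hofib}(BSO\longrightarrow BSL_1\bS).
\]
This is a connected infinite loop space whose $p$-localization is that of $G/O$. For a connected finite complex $Y$, put $\cN(Y)=[Y,\cN]\otimes\Z_{(p)}$. This group depends only on the reduced $p$-local suspension spectrum of $Y$. A bundle with a trivialization defines a class $[\xi,\tau]\in\cN(Y)$, and
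\[
[\xi\oplus\xi',\tau\wedge\tau']=[\xi,\tau]+[\xi',\tau'].
\]

The collapse map $q\colon F\to S^k$ is a stable equivalence. Hence the degree-one automorphisms of a constant family of spheres over $F$ are the elements $1+q^*w$ with $w\in\pi_k\bS$. Define a homomorphism
\[
j\colon\pi_k\bS\longrightarrow\cN(F),\qquad j(w)=[0,1+q^*w].
\]
The fiber sequence defining $\cN$ gives
\begin{equation}\label{eq:kerj}
\ker j=(\im J)_{(p)}.
\end{equation}

We use Atiyah duality in the following form \cite{Atiyah,MaySig}. For a closed manifold $M$ and a family $\mathcal E$ over $M$, there is a natural equivalence
\[
\operatorname*{colim}_M\mathcal E\simeq\lim_M\,(S^{TM}\wedge\mathcal E).
\]
For a closed submanifold $F\subset M$ with normal bundle $N$, restriction of sections of $S^{TM}$ from $M$ to $F$ corresponds to the collapse map $M_+\to F^N$.

\subsection{The canonical trivializations}

\begin{defn}
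A \emph{$p$-sphere} is a closed connected oriented smooth manifold $M$ of dimension $n\geq1$ with the $\Z_{(p)}$-homology of $S^n$.

The fiber of $M_+\to\bS$ is then $S^n$. Hence there is a unique class $[M]\in\pi_n(M_+)$ that lifts the fundamental class and maps to zero in $\pi_n\bS$. By duality it is a map of families $[M]\colon S^n\to S^{TM}$, of degree one on each fiber. The \emph{normal invariant} of $M$ is
\[
\nu(M)=\bigl[TM,[M]^{-1}\bigr]\in\cN(M).
\]
\end{defn}

\begin{lemma}\label{lem:pt}
Let $F$ be a homology $k$-sphere, and let $y\in\pi_k\bS$ be its class for some stable framing. Then $\nu(F)=\pm j(y)$.
\end{lemma}

\begin{proof}
The framing gives a class $[F]'\in\pi_k(F_+)$ that lifts the fundamental class and maps to $y$. If $\iota\colon\bS\to F_+$ is the inclusion of a point, then $[F]=[F]'-\iota y$. Use the framing to write duality as $\pi_k(F_+)\cong\pi^0(F_+)$. This sends $[F]'$ to $1$ and $\iota y$ to $\pm q^*y$. So the trivialization $[F]^{-1}$ is $1\pm q^*y$ times the linear trivialization given by the framing. The latter has class zero in $\cN(F)$.
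\end{proof}

Now let the homology sphere $F$ be a submanifold of a $p$-sphere $M$, with normal bundle $N$ of rank $d\geq2$. Orient $N$ so that $TM|_F=TF\oplus N$ as oriented bundles. Put
\[
C=\cof\bigl((M\setminus F)_+\longrightarrow\bS\bigr).
\]
The fiber of $S^N$ at $x\in F$ is $\cof(S(N_x)_+\to\bS)$, where $S(N_x)$ is the unit sphere. A tubular neighborhood gives a map $S(N)\to M\setminus F$, and hence a map $\tau$ from $S^N$ to the constant family $C$.

\begin{lemma}\label{lem:normal}
The map $\tau$ is an equivalence. Identify $C$ with $S^d$ by means of the fiber over one point of $F$. Then $\tau$ is a trivialization, and
\[
[N,\tau]=-\nu(F)\in\cN(F).
\]
\end{lemma}

\begin{proof}
Put $n=k+d$, and use $\Z_{(p)}$-coefficients. By the Thom isomorphism, $H_*(M,M\setminus F)$ has one generator in degree $d$ and one in degree $n$. The latter is the image of the fundamental class of $M$. So the reduced homology of $M\setminus F$ is generated by any linking sphere $S(N_x)$. This shows that $\tau$ is an equivalence. It has degree one on every fiber because $F$ is connected.

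Consider the composite
\[
z\colon S^n\xrightarrow{[M]}M_+\longrightarrow F^N\xrightarrow{\ \tau\ }F_+\wedge C\simeq\Sigma^dF_+ .
\]
It lifts the fundamental class of $F$. By excision, $F^N$ is the cofiber of $(M\setminus F)_+\to M_+$, and the composite $F^N\to F_+\wedge C\to C$ is the map of cofibers induced by $M_+\to\bS$. Thus the projection of $z$ to $C$ factors through the image of $[M]$ in $\pi_n\bS$, which is zero. These two properties characterize $[F]$, so $z=\Sigma^d[F]$.

Under duality this equation becomes $(1\wedge\tau)\circ[M]|_F=[F]\wedge1$. Therefore
\[
\nu(M)|_F=\nu(F)+[N,\tau].
\]
On reduced $p$-local suspension spectra, the inclusion $F\to M$ is a map $S^k\to S^n$ with $k<n$. It is null, so $\nu(M)|_F=0$.
\end{proof}

\section{Reduction to independent weights}\label{sec:split}

In this section we replace an arbitrary torus action by one of the following kind.

\begin{defn}\label{def:split}
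Let $G=G_1\times\cdots\times G_s$ be a product of circles acting smoothly on a $p$-sphere $M$, with connected fixed point set $F$. The action is \emph{$p$-split of rank $s$} if the normal bundle of $F$ has an equivariant decomposition
\[
N=N_1\oplus\cdots\oplus N_s,\qquad N_i\neq0,
\]
in which $G_i$ acts trivially on $N_h$ for $h\neq i$, and acts on $N_i$ with all weights prime to $p$.
\end{defn}

We need two known results. The first is Smith theory.

\begin{theorem}[{\cite[Chapter III]{Bredon}}]\label{thm:smith}
Let a compact abelian Lie group $K$ act smoothly on a closed manifold $M$ with $M^K\neq\varnothing$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $K$ is a torus and $M$ is a homology sphere, then $M^K$ is a homology sphere.
\item If $\pi_0K$ is a $p$-group and $M$ has the $\F_p$-homology of a sphere, then so does $M^K$.
\end{enumerate}
\end{theorem}

A closed manifold of positive dimension with the $\F_p$-homology of a sphere is connected and orientable. Once oriented, it is a $p$-sphere.

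The second result is a consequence of Hansen's theorem on ordinary hyperplanes \cite{Hansen}, due to Bonnice--Edelstein \cite{BE}; see also \cite[Corollary 1.1]{GK}.

\begin{theorem}\label{thm:hansen}
Let $\mathcal L$ be a finite set of lines through the origin that spans a real vector space of dimension $r\geq3$, and put $s=\lceil r/2\rceil$. There are linearly independent lines $\ell_1,\dots,\ell_s\in\mathcal L$ whose span contains no other member of $\mathcal L$.
\end{theorem}

\begin{prop}\label{prop:split}
Let $T=T^r$, with $r\geq3$, act smoothly and effectively on a homology sphere $X$, with fixed point set $F$ of positive dimension. For every prime $p$, there is a $p$-split action of rank $s=\lceil r/2\rceil$ with fixed point set $F$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:smith}, $F$ is a connected homology sphere. Let $\Lambda$ be the character lattice of $T$. Since $X$ is connected and the action is effective, the normal representation at a point of $F$ is faithful. Its weights are nonzero and span $\Lambda\otimes\R$. Apply Theorem~\ref{thm:hansen} to the lines that they span, and let $\lambda_i$ generate $\Lambda\cap\ell_i$.

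The weights on $\ell_i$ have the form $n\lambda_i$. Let $a_i$ be the largest $p$-adic valuation of such an integer $n$. Define
\[
\Lambda_0=\bigoplus_{i=1}^s\Z\,p^{a_i}\lambda_i,\qquad
\Lambda_1=\{\lambda\in\Lambda: c\lambda\in\Lambda_0\text{ for some $c$ prime to $p$}\}.
\]
Let $K\subset T$ be the common kernel of the characters in $\Lambda_1$. The torsion subgroup of $\Lambda/\Lambda_1$ is a $p$-group, so $\pi_0K$ is a $p$-group. Hence $M=X^K$ is a $p$-sphere containing $F$.

The weights of the normal bundle of $F$ in $M$ are those weights of $X$ that belong to $\Lambda_1$. Such a weight lies in the span of the $\ell_i$, and therefore on one of them. So these weights are exactly the weights $n\lambda_i$ for which $n$ has valuation $a_i$. There is at least one for each $i$.

Choose $c$ prime to $p$ with $c\Lambda_1\subset\Lambda_0$. Let $G$ be the torus with character lattice $c^{-1}\Lambda_0$. The basis $e_i=c^{-1}p^{a_i}\lambda_i$ writes $G$ as a product of $s$ circles. The inclusion $\Lambda_1\subset c^{-1}\Lambda_0$ gives a surjection $G\to T/K$, through which $G$ acts on $M$ with fixed point set $F$. The weight $n\lambda_i$ becomes $(cn/p^{a_i})e_i$, and this coefficient is prime to $p$.
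\end{proof}

\section{The trace formula}\label{sec:trace}

The purpose of this section is to prove the following theorem.

\begin{theorem}\label{thm:split}
Let $F$ be a homology sphere of dimension $k\geq1$. Suppose that $F$ is the fixed point set of a $p$-split action of rank $s\geq2$. Then the $p$-component of $\PT(F)$ is represented by an element in the image of $t_s$.
\end{theorem}

We write $\Sp^{BG}=\Fun(BG,\Sp)$ for the symmetric monoidal $\infty$-category of spectra with $G$-action. An object is \emph{perfect} if it belongs to the thick subcategory generated by $G_+$.

\subsection{Perfect objects and the transfer}

For a spectrum $Z$ with a circle action, there is a natural norm map
\[
\Sigma Z_{hS^1}\longrightarrow Z^{hS^1}.
\]
It is an equivalence on induced objects $S^1_+\wedge E$, and hence on perfect objects \cite{Klein}, \cite[Section I.4]{NS}. The circle transfer $t$ is the composite $\Sigma\bS_{hS^1}\to\bS^{hS^1}\to\bS$.

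For any spectrum $E$ with trivial action, the composite $\Sigma E_{hS^1}\to E^{hS^1}\to E$ is $t\wedge E$. Indeed, it is a natural transformation between colimit-preserving functors of $E$, so it is determined by its value on $\bS$.

\begin{lemma}\label{lem:transfer}
Let $G=G_1\times\cdots\times G_s$ be a product of circles, and let
\[
S^k\longrightarrow Z\longrightarrow E
\]
be maps in $\Sp^{BG}$. Suppose that $Z$ is perfect and that $G$ acts trivially on $S^k$ and $E$. Then the underlying class of the composite in $\pi_kE$ lies in the image of $t_s\wedge E$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Put $G'=G_2\times\cdots\times G_s$ and $Z'=\Sigma Z_{hG_1}$. Then $Z'$ is perfect over $G'$, because $(G_+)_{hG_1}=G'_+$. Since $Z$ is perfect over $G_1$, the norm is a $G'$-equivariant equivalence $Z'\to Z^{hG_1}$.

The given maps therefore induce $G'$-equivariant maps
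\[
S^k\longrightarrow Z^{hG_1}\simeq Z'\longrightarrow\Sigma E_{hG_1}=\Sigma\CP^\infty_+\wedge E,
\]
with $G'$ acting trivially on the last term. By naturality of the norm, following this composite by $t\wedge E$ gives the original underlying class. Now apply the inductive hypothesis to $G'$, $Z'$ and $\Sigma\CP^\infty_+\wedge E$.
\end{proof}

\subsection{An automorphism of a cube}

For the rest of the section, let $G$, $M$, $F$ and $N_i$ be as in Definition~\ref{def:split}, with $F$ a homology $k$-sphere and $s\geq2$. The action of $G_i$ gives $N_i$ a complex structure, and hence an orientation. Fix $x_0\in F$, and let $V_i$ be the fiber of $N_i$ at $x_0$. For $I\subseteq\{1,\dots,s\}$, put
\[
M_I=M^{\prod_{h\notin I}G_h},\qquad N_I=\bigoplus_{i\in I}N_i,\qquad V_I=\bigoplus_{i\in I}V_i .
\]
By Theorem~\ref{thm:smith}, $M_I$ is a $p$-sphere. The normal bundle of $F=M_\varnothing$ in $M_I$ is $N_I$, and we orient $M_I$ accordingly.

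Choose an invariant metric on $M$. Each $M_I$ is totally geodesic. At a small radius, the exponential map therefore gives equivariant maps $S(N_I)\to M_I\setminus F$ that commute strictly with the inclusions for $I\subset I'$. Taking fiberwise unreduced suspensions, we obtain a map of cubes in $\Fun(F\times BG,\Sp)$,
\[
S^{N_I}\longrightarrow C_I=\cof\bigl((M_I\setminus F)_+\to\bS\bigr).
\]
Its target is constant along $F$. It is the identity of $\bS$ for $I=\varnothing$, and an equivalence for the other $I$ by Lemma~\ref{lem:normal}. Its restriction to $x_0$ identifies the cube $C_\bullet$ with $S^{V_\bullet}$ in $\Sp^{BG}$. We thus have an equivalence of cubes
\[
\tau_\bullet\colon S^{N_\bullet}\xrightarrow{\ \simeq\ }S^{V_\bullet}
\]
over $F\times BG$, which is the identity over $x_0$.

The two cubes are the external smash products of the arrows $S^0\to S^{N_i}$ and of the arrows $S^0\to S^{V_i}$, respectively. Restrict $\tau_\bullet$ to the $s$ edges $\varnothing\subset\{i\}$ and take the external smash product. This gives a second equivalence of cubes $\sigma_\bullet$, with $\sigma_I=\bigwedge_{i\in I}\tau_{\{i\}}$. Define
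\[
u_\bullet=\tau_\bullet\circ\sigma_\bullet^{-1}.
\]
It is an automorphism of the cube $S^{V_\bullet}$ over $F\times BG$, and it is the identity over $x_0$. After forgetting the action, we can write
\[
u_I=1+q^*w_I,\qquad w_I\in\pi_k\bS,
\]
with $w_\varnothing=0$. Finally, put
\[
w=\sum_{I\subseteq\{1,\dots,s\}}(-1)^{|I|}w_I .
\]

\begin{prop}\label{prop:alternating}
We have $j(w)=\nu(F)$.
\end{prop}

\begin{proof}
For nonempty $I$, Lemma~\ref{lem:normal} gives $[N_I,\tau_I]=-\nu(F)$. Applying this to one-element sets gives $[N_I,\sigma_I]=-|I|\,\nu(F)$. Since $\tau_I=u_I\sigma_I$, it follows that
\[
j(w_I)=(|I|-1)\,\nu(F)\qquad(I\neq\varnothing).
\]
Because $s\geq2$, we have $\sum_I(-1)^{|I|}|I|=0$. We also have $\sum_{I\neq\varnothing}(-1)^{|I|}=-1$. Hence $\sum_{I\neq\varnothing}(-1)^{|I|}(|I|-1)=1$.
\end{proof}

\subsection{The alternating sum as a trace}

An endomorphism $g$ of a dualizable object $Y$ in a symmetric monoidal category has a trace
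\begin{equation}\label{eq:trace}
\tr(g)\colon\mathbf1\xrightarrow{\mathrm{coev}}Y\wedge DY\xrightarrow{g\wedge1}Y\wedge DY\xrightarrow{\mathrm{ev}}\mathbf1 .
\end{equation}
Traces are preserved by symmetric monoidal functors. In categories of families of spectra, they are also additive in the following sense \cite{May,GPS}. Given a homotopy coherent endomorphism $(g',g'')$ of an arrow $Y'\to Y''$ between dualizable objects, the induced endomorphism of the cofiber has trace $\tr(g'')-\tr(g')$.

\begin{prop}\label{prop:trace}
The class $w$ lies in the image of $t_s$.
\end{prop}

\begin{proof}
The total cofiber of the cube $S^{V_\bullet}$ is
\[
Y=\bigwedge_{i=1}^s\cof(S^0\to S^{V_i})\simeq\bigwedge_{i=1}^s\Sigma S(V_i)_+\in\Sp^{BG}.
\]
The sphere $S(V_i)$ is a finite $G_i$-CW complex. Its isotropy groups $K$ are finite of order prime to $p$, because the weights of $V_i$ are prime to $p$. For such $K$, the map $(G_i)_+\to(G_i/K)_+$ is an equivalence of $p$-local spectra. So $Y$ is perfect. The underlying spectrum $DY^{e}$ of the dual $DY$ is finite, and $G_+\wedge DY\simeq G_+\wedge DY^{e}$. Hence $Z=Y\wedge DY$ is perfect as well.

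The automorphism $u_\bullet$ induces an automorphism $g$ of the pullback of $Y$ to $F\times BG$. We compute its trace in two ways.

First, forget the action. Each $S^{V_I}$ becomes a constant family of even-dimensional spheres over $F$, so $\tr(u_I)=u_I$ in $\pi^0(F_+)$. Applying additivity in each of the $s$ directions of the cube gives
\begin{equation}\label{eq:sum}
\tr(g)|_F=\sum_I(-1)^{s-|I|}(1+q^*w_I)=(-1)^sq^*w .
\end{equation}

Second, use the factorization \eqref{eq:trace} over $F\times BG$. Its last map is pulled back from a map $Z\to\bS$ in $\Sp^{BG}$. The composite of its first two maps is adjoint to a map $F_+\to Z$ in $\Sp^{BG}$, with $G$ acting trivially on $F_+$. We obtain equivariant maps
\[
S^k\xrightarrow{[F]}F_+\longrightarrow Z\longrightarrow\bS .
\]
By \eqref{eq:sum}, the underlying class of their composite is $(-1)^sw$. Lemma~\ref{lem:transfer} completes the proof.
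\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $y\in\pi_k\bS$ be the class of $F$ for some stable framing. Lemma~\ref{lem:pt} and Proposition~\ref{prop:alternating} give $j(y)=\pm j(w)$. By \eqref{eq:kerj}, $y\equiv\pm w$ modulo $(\im J)_{(p)}$. Now apply Proposition~\ref{prop:trace}.
\end{proof}

\section{Filtration of iterated transfers}\label{sec:filtration}

We now return to integral stable homotopy groups. Let $\mathcal I_s(k)\subset\pi_kS^0$ be the image of $t_s$. Since $t_{s+1}$ factors through $t_s$, we have $\mathcal I_{s+1}(k)\subset\mathcal I_s(k)$.

\begin{lemma}\label{lem:filtration}
At every prime $p$, the elements of $\mathcal I_s(k)$ have Adams filtration and Adams--Novikov filtration at least $s$.
\end{lemma}

\begin{proof}
Put $P=\Sigma\CP^\infty_+$. The map $t_s$ is the composite of the $s$ maps $t\wedge1\colon P^{\wedge i}\to P^{\wedge(i-1)}$. Let $R$ be $H\F_p$ or $BP$. Then $R_*P^{\wedge i}$ is a free $R_*$-module concentrated in degrees congruent to $i$ modulo $2$. So each of the $s$ maps becomes null after smashing with $R$, and raises the $R$-based Adams filtration by at least one.
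\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $y\in\pi_kS^0$ represent $\PT(F)$. By Proposition~\ref{prop:split} and Theorem~\ref{thm:split}, the image of $y$ in the finite group $\pi_kS^0/(\im J+\mathcal I_s(k))$ vanishes at every prime. It is therefore zero. The assertion about filtrations is Lemma~\ref{lem:filtration}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
If $r\geq5$, then Theorem~\ref{thm:C} gives a representative of $\PT(F)$ with both filtrations at least $3$.

In case (i), the stem is even, so $(\im J)_{(p)}=0$. The $p$-component of $\PT(F)$ therefore has a unique representative, and its Adams--Novikov filtration is $2$.

In case (ii), the class $\eta_j\in\pi_{2^j}S^0$ is detected by $h_1h_j$ \cite{Mahowald}. The image of $J$ in this stem is generated by $\eta$ times a class in the stem $2^j-1$. For $j\geq4$ that stem contains no element of Hopf invariant one, so the product has Adams filtration at least $3$. Hence every element of $\eta_j+\im J$ has Adams filtration $2$.
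\end{proof}

We use the following three vanishing results. In each of them $k\geq1$.
\begin{enumerate}[label=(V\arabic*),leftmargin=*]
\item\label{V1} At $p=2$, an element of $\pi_kS^0$ of Adams filtration at least $s$ is zero if $k<2s-3$ \cite{Adams}.
\item\label{V2} At any prime $p$, an element of $\pi_kS^0$ of Adams--Novikov filtration at least $s$ is zero if $k<(2p-3)s$. Indeed, the reduced cobar complex of $BP_*BP$ vanishes in cohomological degree $s$ below internal degree $2(p-1)s$ \cite{Ravenel}.
\item\label{V3} Fix $p$ and $\epsilon>0$. For all sufficiently large $k$, an element of $(\pi_kS^0)_{(p)}$ of Adams--Novikov filtration at least $\epsilon k$ is zero. This is the Hopkins--Smith form of the nilpotence theorem \cite{DHS}; see \cite[Theorem 3.30]{Mathew} and \cite[Section 2]{Burklund}.
\end{enumerate}

\begin{prop}\label{prop:rho}
For $k\geq1$, let $\rho(k)$ be the least integer $r\geq3$ such that $\mathcal I_{\lceil r/2\rceil}(k)=0$. Then $\rho(k)\leq k+4$ and $\rho(k)/k\to0$.
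\end{prop}

\begin{proof}
Take $r=k+4$ and $s=\lceil r/2\rceil$. Then $k\leq2s-4$. By Lemma~\ref{lem:filtration}, the group $\mathcal I_s(k)$ vanishes at $2$ by \ref{V1} and at odd primes by \ref{V2}.

Now fix $\epsilon>0$ and take $s=\lceil\epsilon k\rceil$. By \ref{V2}, the group $\mathcal I_s(k)$ vanishes at every prime with $(2p-3)\epsilon>1$. Only finitely many primes remain. By \ref{V3}, it vanishes at all of them once $k$ is large. Hence $\rho(k)\leq2\epsilon k+3$ for large $k$.
\end{proof}

\section{Construction of actions}\label{sec:construction}

It remains to realize the homology spheres that bound parallelizable manifolds. These constructions work in every rank.

For $e\geq r\geq1$, let $W_e=\C^e\oplus\C^e$, with coordinates $(u,v)$. Let $(t_1,\dots,t_r)\in T^r$ multiply $u_i$ by $t_i$ and $v_i$ by $t_i^{-1}$, where we set $t_i=t_1$ for $i>r$. This representation is faithful and has no nonzero fixed vector. It preserves the quadratic form $\sum_iu_iv_i$.

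\subsection{Brieskorn spheres}

We use the following results of Brieskorn \cite{Brieskorn} and Kervaire--Milnor \cite{KM}.
\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item\label{B1} For $m\geq2$ and $a\geq1$, the link $L_a^{4m-1}$ of
\[
z_1^3+z_2^{6a-1}+z_3^2+\cdots+z_{2m+1}^2
\]
is a homotopy sphere. The group $bP_{4m}$ is cyclic, generated by $L_1^{4m-1}$, and $L_a^{4m-1}=a\cdot L_1^{4m-1}$.
\item\label{B2} For $m\geq1$, the link of $z_1^3+z_2^2+\cdots+z_{2m+2}^2$ is a homotopy sphere that generates $bP_{4m+2}$. This group has order at most two.
\item\label{B3} For even $k\geq6$, we have $bP_{k+1}=0$. For $m\geq2$,
\[
|bP_{4m}|=2^{2m-2}(2^{2m-1}-1)\cdot\operatorname{numerator}\bigl(4|B_{2m}|/m\bigr),
\]
where $B_2=1/6$, $B_4=-1/30,\dots$ are the Bernoulli numbers.
\end{enumerate}

\begin{lemma}\label{lem:brieskorn}
Let $k\geq5$, $r\geq1$ and $\Sigma\in bP_{k+1}$. For some $e\geq r$, there is a smooth $T^r$-action on a homotopy sphere with fixed point set $\Sigma$ and normal representation $W_e$. If $\Sigma$ has odd order, the ambient sphere can be chosen to be standard.
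\end{lemma}

\begin{proof}
If $\Sigma$ is standard, use a linear action. Otherwise $k$ is odd, and $\Sigma$ is the link of a polynomial $f$ from \ref{B1} or \ref{B2}. For any $e\geq r$, the torus acts on the link $L$ of
\[
f(z)+u_1v_1+\cdots+u_ev_e .
\]
The fixed point set is the link of $f$, and the normal representation is $W_e$. After a linear change of coordinates, this polynomial is $f$ plus $2e$ squares. So $L$ is a homotopy sphere of dimension $k+4e$, by \ref{B1} or \ref{B2}.

Suppose that $\Sigma$ is nontrivial of odd order. Then $k=4m-1$. Write $|bP_{4m}|=2^bn$ with $n$ odd, and $\Sigma=c\cdot L_1^{4m-1}$. The integer $c$ is divisible by $2^b$. Choose $m'\geq m+r$ such that $m'\equiv1\pmod{\ell-1}$ for every prime $\ell\mid n$.

We claim that $n$ is prime to $|bP_{4m'}|$. For each prime $\ell\mid n$ we have $2^{2m'-1}-1\equiv1\pmod\ell$. If $\ell\geq5$, Kummer's congruence gives $B_{2m'}/2m'\equiv1/12\pmod\ell$. If $\ell=3$, then $\ell$ divides the denominator of $B_{2m'}/m'$ by the von Staudt--Clausen theorem. The claim follows from \ref{B3}. The same formula shows that $2^b$ divides $|bP_{4m'}|$, since $b\leq2m-1$.

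We may therefore choose $a\geq1$ with $a\equiv c\pmod n$ and $a\equiv0\pmod{|bP_{4m'}|}$. Then $L_a^{4m-1}=\Sigma$, while $L_a^{4m'-1}$ is standard. Apply the construction above to this $a$, with $e=m'-m$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{prop}\label{prop:realize}
Let $F$ be a homology sphere of dimension $k\geq5$ with $\Sigma_F\in bP_{k+1}$. For every $r\geq1$, $F$ is the fixed point set of an effective smooth $T^r$-action on a homotopy sphere. If $\Sigma_F$ has odd order, the ambient sphere can be chosen to be standard.
\end{prop}

\begin{proof}
Let $X_1$ be the homotopy sphere given by Lemma~\ref{lem:brieskorn} for $\Sigma_F$, with normal representation $W_e$. Write $F\#(-\Sigma_F)=\partial A$ with $A$ compact and contractible. Let $T^r$ act trivially on $A$, and put
\[
X_0=\partial\bigl(A\times D(W_e)\bigr),
\]
with the corners smoothed equivariantly. The manifold $A\times D(W_e)$ is contractible, and its boundary is simply connected by van Kampen's theorem. By the $h$-cobordism theorem, $X_0$ is a standard sphere. Its fixed point set is $\partial A$, with normal representation $W_e$.

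Form the equivariant connected sum of $X_0$ and $X_1$ at fixed points. Choose the gluing map to be the identity on $W_e$ and to reverse orientation along the fixed point sets. The result is diffeomorphic to $X_1$, and its fixed point set is $\partial A\#\Sigma_F\cong F$. The action is effective because $W_e$ is faithful.
\end{proof}

Since $F\#(-\Sigma_F)$ bounds a contractible manifold, we have $\PT(F)=\PT(\Sigma_F)$. Consequently,
\begin{equation}\label{eq:equiv}
F\text{ bounds a parallelizable manifold}\iff\PT(F)=0\iff\Sigma_F\in bP_{k+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\rho$ be the function of Proposition~\ref{prop:rho}. Clearly (i) implies (ii). Assume (ii). Then $F$ is a homology sphere by Theorem~\ref{thm:smith}. Since $r\geq\rho(k)$, the group $\mathcal I_{\lceil r/2\rceil}(k)$ is zero, and Theorem~\ref{thm:C} gives $\PT(F)=0$. This proves (iii). Finally, (iii) implies (i) by \eqref{eq:equiv} and Proposition~\ref{prop:realize}.
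\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A} and \eqref{eq:equiv}, the condition $\Sigma_F\in bP_{k+1}$ is necessary. By Proposition~\ref{prop:realize}, it is sufficient when $\Sigma_F$ has odd order. This proves (ii). For even $k$ we have $bP_{k+1}=0$, and $\Sigma_F=0$ if and only if $F$ bounds a contractible manifold. This proves (i).
\end{proof}

\end{document}
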